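\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bx}{\bm{x}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bB}{\bm{B}}
\newcommand{\bE}{\bm{E}}
\newcommand{\bF}{\bm{F}}
\newcommand{\bI}{\bm{I}}
\newcommand{\bL}{\bm{L}}
\newcommand{\bM}{\bm{M}}
\newcommand{\bN}{\bm{N}}
\newcommand{\bP}{\bm{P}}
\newcommand{\bQ}{\bm{Q}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bV}{\bm{V}}
\newcommand{\bW}{\bm{W}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rc}{\mathrm{rc}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

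\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Short Proof of the Recovery Guarantee for Accelerated Structured Alternating Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that a sum $\bx$ of $r$ complex sinusoids is observed with a fraction $\alpha$ of its samples corrupted. Cai, Cai, Wang and Yin proved that their algorithm, Accelerated Structured Alternating Projections (ASAP), recovers $\bx$ at a linear rate when $\alpha\lesssim(\mu c_sr\kappa)^{-2}$. Here $\mu$, $c_s$ and $\kappa$ describe the incoherence, shape and conditioning of the Hankel matrix of $\bx$. We give a short, self-contained proof of their local convergence and initialization theorems. It uses no Hermitian dilation, no series expansion and no alignment of singular vectors. A single estimate, for the part of an iterate that lies outside the true column space, controls both the incoherence and the entrywise error. The same estimate covers the initialization, which is a fixed point of the accelerated low-rank update. The argument also shows that the unmodified algorithm succeeds whenever $\alpha\le 1/(800\mu c_sr\kappa)$.
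\end{abstract}

\section{Introduction}\label{sec:intro}

We revisit the convergence theory of an algorithm that removes outliers from a fully sampled, spectrally sparse signal. The signal is a vector $\bx\in\C^n$ with entries
\[
[\bx]_t=\sum_{j=1}^r a_je^{(2\pi\imath f_j-d_j)t},\qquad 0\le t\le n-1,
\]
where $a_j$, $f_j$ and $d_j$ are amplitudes, frequencies and damping factors. One observes $\bz=\bx+\bs$, with $\bs$ sparse but otherwise arbitrary. Impulse noise in NMR spectroscopy is a typical example.

The Hankel matrix of $\bx$ has rank at most $r$, so the task is a structured form of robust principal component analysis (RPCA). Chen and Chi \cite{chenchi} treat it by convex relaxation. The SAP algorithm of Zhang and Wang \cite{sap} alternates hard thresholding with a truncated SVD, as AltProj \cite{altproj} does for RPCA. AccAltProj \cite{accaltproj} lowers the cost of the SVD by first projecting onto a tangent space. Cai, Cai, Wang and Yin \cite{asap} carried this acceleration to Hankel matrices, obtaining ASAP, and proved its linear convergence. Later work has analysed other algorithms for the problem \cite{hsgd,hsnld}. A recent application of ASAP \cite{dynamical} still uses the guarantee of \cite{asap}, and we know of no earlier simplification of its proof.

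The difficult step is to bound the \emph{entries} of the error after a truncated SVD. Following \cite{altproj,accaltproj}, the proof in \cite{asap} passes to a Hermitian dilation, expands each eigenvector in a Neumann series, and estimates the resulting double series. This is done in two norms for the iteration, and again in both norms for the initialization. The proof has twelve lemmas and imports four more from \cite{altproj,accaltproj}. Entrywise bounds can also be obtained without series, by aligning the perturbed singular vectors with the true ones, as in the leave-one-out analyses \cite{dingchen,wangwei}. That route needs its own perturbation estimates for the aligning rotation.

Our proof rests on two observations. First, the accelerated update multiplies the noise by the singular projectors of the current iterate, and these have small rows. Hence the part of the next iterate outside the true column space has small rows too. Its incoherence and its entrywise error then follow from one identity each. Second, the output of the initialization is left unchanged by the accelerated low-rank update taken at that output. The same estimate therefore bounds its incoherence in terms of itself, and no separate perturbation analysis is needed.

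The paper makes two contributions. The main one is a proof of both theorems of \cite{asap} from three short lemmas, using only textbook facts about the SVD. The other is a by-product, shown in Table~\ref{tab:comparison}: the provable corruption tolerance of ASAP improves by a factor of order $\mu c_sr\kappa$.

\begin{table}[t]
\caption{Guarantees for ASAP started from its own initialization.}
\label{tab:comparison}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
Analysis & Corruption ratio $\alpha$ & Rate $\gamma$ & Incoherence of iterates\\
\hline
\cite{asap} & $\mathcal{O}\big(1/(\mu c_sr\kappa)^2\big)$ & $(1/\sqrt{12},1)$ & $4\mu\kappa^2$\\
\hline
This paper & $1/(800\mu c_sr\kappa)$ & $[1/4,1)$ & $4\mu$\\
\hline
\end{tabular}
\end{table}

Several ingredients come from earlier work. The induction hypothesis is that of \cite{asap}, and the thresholding argument and the spectral bound for sparse matrices follow \cite{altproj,asap}. The quadratic bound on the distance to a tangent space is from \cite{wccl,accaltproj}. The comparison matrix in Lemma~\ref{lem:spectral} is a variant of the explicit retractions surveyed in \cite{absil}. Bounding, row by row, the part of a perturbed singular subspace outside the true one is a technique of Cape, Tang and Priebe \cite{cape}. Measuring the noise by its absolute row and column sums appears in \cite{fwz}, and self-bounding inequalities are common in entrywise analysis \cite{afwz}. Spectral, row, column and entrywise errors are tracked together for Riemannian matrix completion in \cite{cly}. What we add is the direct estimate for the accelerated update (Lemma~\ref{lem:entry}) and its use at a fixed point.

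\subsection{Formulation and Assumptions}

Let $n_1+n_2-1=n$ and $c_s=\max\{n/n_1,n/n_2\}$. The Hankel map $\cH:\C^n\to\C^{n_1\times n_2}$ is given by $[\cH(\bv)]_{a,b}=[\bv]_{a+b}$, with indices starting at $0$. Its left inverse $\cH^\dagger$ averages a matrix along each anti-diagonal. A rank $r$ matrix with compact SVD $\bU\bm{\Sigma}\bV^*$ is called \emph{$\mu$-incoherent} if all rows of $\bU$ and $\bV$ have $\ell_2$ norm at most $\sqrt{\mu c_sr/n}$.

\smallskip\noindent\textbf{A1.} \emph{The matrix $\bL=\cH(\bx)$ has rank $r$ and is $\mu$-incoherent.}

\smallskip
Write $\sigma_i^x$ for the singular values of $\bL$, and $\kappa=\sigma_1^x/\sigma_r^x$ for its condition number.

\smallskip\noindent\textbf{A2.} \emph{The vector $\bs$ has at most $\alpha n$ non-zero entries, where $0<\alpha\le 1/(800\mu c_sr\kappa)$.}

\smallskip
We use throughout the abbreviations
\[
\rho=\sqrt{\frac{\mu c_sr}{n}},\qquad \tau=4\alpha\mu c_sr\kappa=4\alpha n\rho^2\kappa .
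\]
The bound on $\alpha$ in A2 says that $\tau\le 1/200$.

\subsection{Notations and Paper Organization}

For a matrix $\bA$, we write $\|\bA\|_2$ for the spectral norm, $\|\bA\|_\infty$ for the largest modulus of an entry, and $\|\bA\|_{2,\infty}$ for the largest $\ell_2$ norm of a row. The largest $\ell_1$ norm of a row or a column is $\|\bA\|_{\rc}$. The conjugate transpose is $\bA^*$ and the Moore--Penrose inverse is $\bA^+$. Thus $\bP_{\bA}=\bA\bA^+$ and $\bQ_{\bA}=\bA^+\bA$ are the orthogonal projectors onto the ranges of $\bA$ and $\bA^*$. We abbreviate $\bP=\bP_{\bL}$ and $\bQ=\bQ_{\bL}$, and the superscript $\perp$ marks a complementary projector, as in $\bP^\perp=\bI-\bP$.

Section~\ref{sec:algo} recalls the algorithms and states the guarantees. Section~\ref{sec:proofs} proves them, and Section~\ref{sec:conclusion} concludes.

\section{Algorithms}\label{sec:algo}

Both algorithms below are those of \cite{asap}, without change. They use three operators. Hard thresholding $\cT_\zeta$ sets to zero the entries of modulus at most $\zeta$. The operator $\cD_r$ truncates an SVD to its $r$ leading terms, with ties broken arbitrarily. For a rank $r$ matrix $\bX$, the projection onto the tangent space at $\bX$ is
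\begin{equation}\label{eq:tangent}
\cP_{\bX}(\bA)=\bA-\bP_{\bX}^\perp\bA\bQ_{\bX}^\perp
=\bP_{\bX}\bA+\bP_{\bX}^\perp\bA\bQ_{\bX}
=\bA\bQ_{\bX}+\bP_{\bX}\bA\bQ_{\bX}^\perp .
\end{equation}

\subsection{Main Algorithm}

Given $\bL_0$, $\bx_0$ and parameters $\beta,\gamma$, ASAP computes for $k=0,1,2,\dots$
\begin{equation}\label{eq:asap}
\begin{aligned}
\zeta_{k+1}&=\beta\gamma^k\sigma_1(\bL_k), &\qquad \bs_{k+1}&=\cT_{\zeta_{k+1}}(\bz-\bx_k),\\
\bL_{k+1}&=\cD_r\cP_{\bL_k}\cH(\bz-\bs_{k+1}), & \bx_{k+1}&=\cH^\dagger(\bL_{k+1}).
\end{aligned}
\end{equation}
A stopping rule only cuts this sequence short, so we analyse the whole sequence.

\subsection{Initialization}

Given a parameter $\beta_{init}$, the starting point is
\begin{equation}\label{eq:init}
\zeta_0=\beta_{init}\,\sigma_1(\cH(\bz)),\quad \bs_0=\cT_{\zeta_0}(\bz),\quad \bL_0=\cD_r\cH(\bz-\bs_0),\quad \bx_0=\cH^\dagger(\bL_0).
\end{equation}

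\subsection{Recovery Guarantee}

In the first theorem, a parameter $\lambda$ measures how coherent the starting point may be.

\begin{theorem}[Local Convergence]\label{thm:local}
Assume A1 and A2, and let $\lambda\ge2$ satisfy $\lambda\tau\le1/100$. Take $\beta=\frac{\mu c_sr}{2\kappa n}$ and $\gamma\in[1/4,1)$. Suppose that $\bL_0$ has rank $r$ and is $\lambda^2\mu$-incoherent, and that
\begin{equation}\label{eq:bounds}
\|\bL-\bL_k\|_2\le2\tau\gamma^k\sigma_r^x,\qquad
\|\bx-\bx_k\|_\infty\le\frac{1-2\tau}{2}\,\rho^2\gamma^k\sigma_r^x
\end{equation}
holds for $k=0$. Then, for every $k\ge1$, the iterates \eqref{eq:asap} satisfy \eqref{eq:bounds}, and $\bL_k$ has rank $r$ and is $4\mu$-incoherent.
\end{theorem}

The second theorem supplies such a starting point with $\lambda=2$.

\begin{theorem}[Sufficient Initialization]\label{thm:init}
Assume A1 and A2, and let
\[
\frac{\mu c_sr\sigma_1^x}{n\sigma_1(\cH(\bz))}\le\beta_{init}\le\frac{3\mu c_sr\sigma_1^x}{n\sigma_1(\cH(\bz))}.
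\]
Then the output of \eqref{eq:init} satisfies \eqref{eq:bounds} with $k=0$, and $\bL_0$ has rank $r$ and is $4\mu$-incoherent.
\end{theorem}

For $\lambda=2$, the condition $\lambda\tau\le1/100$ is already part of A2. So under A1 and A2 alone, ASAP started from \eqref{eq:init} converges linearly to $\bx$.

\smallskip\noindent\textbf{Remark 1:} These statements contain Theorems 1 and 2 of \cite{asap}. That paper assumes $\alpha\le c/(\mu c_sr\kappa)^2$ for a small constant $c$, allows a $4\mu\kappa^2$-incoherent $\bL_0$, and takes $\gamma\in(1/\sqrt{12},1)$. We have $1\le r=\|\bP\|_F^2\le n_1\rho^2\le\mu c_sr$. Hence its assumption with $c=1/800$ gives $\alpha\le1/(800\mu c_sr\kappa^2)$. This implies A2, and also $\lambda\tau\le1/100$ for $\lambda=2\kappa$. The error bounds are the same in both papers, because
\[
\frac{\tau-2\tau^2}{8\alpha\kappa n}=\frac{1-2\tau}{2}\,\rho^2 .
\]
Finally, $1/4<1/\sqrt{12}$, and a $4\mu$-incoherent matrix is $4\mu\kappa^2$-incoherent.

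\smallskip\noindent\textbf{Remark 2:} The constant $1/800$ serves for all $\gamma\in[1/4,1)$. The proof in \cite{asap} needs $\gamma\ge4\tau+1/\sqrt{12}$, so its constant deteriorates as $\gamma$ approaches $1/\sqrt{12}$. We have not tried to optimize the constants.

\subsection{Extension to Multi-Dimensional Signals}

The proofs use only two properties of the Hankel structure. The map $\cH$ fills a matrix with copies of the $n$ samples, using each sample at least once overall and at most once in any row or column. The map $\cH^\dagger$ averages the copies of each sample. Multi-level Hankel maps share these properties, so both theorems hold for multi-dimensional signals, with $n$ the total number of samples.

\section{Proofs}\label{sec:proofs}

The algorithms and the statements are invariant under a common positive rescaling of the data. We therefore assume from now on that $\sigma_r^x=1$, so that $\sigma_1^x=\kappa$ and $\|\bL^+\|_2=1$.

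\subsection{Definitions and Auxiliary Lemmas}

For a rank $r$ matrix $\bA$ with compact SVD $\bU\bm{\Sigma}\bV^*$, put
\[
\rho_{\bA}=\max\{\|\bP_{\bA}\|_{2,\infty},\|\bQ_{\bA}\|_{2,\infty}\}=\max\{\|\bU\|_{2,\infty},\|\bV\|_{2,\infty}\}.
\]
Then $\bA$ is $\lambda^2\mu$-incoherent exactly when $\rho_{\bA}\le\lambda\rho$. In particular, $\rho_{\bL}\le\rho$.

We need three standard facts about the SVD \cite{hj}:
\begin{itemize}
\item Weyl's inequality: $|\sigma_i(\bA)-\sigma_i(\bB)|\le\|\bA-\bB\|_2$.
\item Best approximation: $\|\bA-\cD_r\bA\|_2\le\|\bA-\bB\|_2$ whenever $\rank\bB\le r$.
\item If $\bY=\cD_r\bA$, then $\bY=\bP_{\bY}\bA=\bA\bQ_{\bY}$.
\end{itemize}
We also use the elementary inequalities
\begin{align}
\|\bA\bB\|_{2,\infty}&\le\|\bA\|_{2,\infty}\|\bB\|_2, & \|\bA\bB\|_\infty&\le\|\bA\|_{2,\infty}\|\bB^*\|_{2,\infty},\label{eq:products}\\
\|\bE\bB\|_{2,\infty}&\le\|\bE\|_{\rc}\|\bB\|_{2,\infty}, & \|\bE\|_2&\le\|\bE\|_{\rc}.\label{eq:rc}
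\end{align}
The first three follow, in order, from the definition of $\|\cdot\|_2$, the Cauchy--Schwarz inequality and the triangle inequality. The last holds because $|\bu^*\bE\bv|\le\frac12\sum_{a,b}|E_{ab}|(|u_a|^2+|v_b|^2)\le\|\bE\|_{\rc}$ for unit vectors $\bu,\bv$.

\begin{lemma}\label{lem:threshold}
Let $\|\bx-\bx'\|_\infty\le\zeta$ and $\bs'=\cT_\zeta(\bz-\bx')$. Then $\cH(\bz-\bs')=\bL+\bE$, where
\[
\|\bE\|_{\rc}\le\alpha n\,(\zeta+\|\bx-\bx'\|_\infty).
\]
\end{lemma}
\begin{proof}
Here $\bE=\cH(\bs-\bs')$, so $\|\bE\|_{\rc}\le\|\bs-\bs'\|_1$. Outside $\supp(\bs)$, the vector $\bz-\bx'$ agrees with $\bx-\bx'$ and is thresholded to zero. Thus $\bs-\bs'$ has at most $\alpha n$ non-zero entries. Each has modulus at most $\zeta+\|\bx-\bx'\|_\infty$, since $\bs-\bs'=(\bz-\bx'-\bs')-(\bx-\bx')$ and thresholding changes an entry by at most $\zeta$.
\end{proof}

\subsection{Local Analysis}

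The next two lemmas describe one accelerated update. In both, $\bX$ has rank $r$,
\[
\|\bX-\bL\|_2\le d<1,\qquad\|\bE\|_{\rc}\le\epsilon,
\]
and
\[
\bM=\cP_{\bX}(\bL+\bE),\qquad\bY=\cD_r\bM,\qquad\bF=\bL+\bE-\bX .
\]
By \eqref{eq:rc}, $\|\bE\|_2\le\epsilon$ and $\|\bF\|_2\le d+\epsilon$.

\begin{lemma}\label{lem:spectral}
The spectral error satisfies
\[
\|\bY-\bL\|_2\le\sqrt2\,\epsilon+d^2+\frac{(d+\epsilon)^2}{1-d}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:tangent} and $\bL=\bL\bL^+\bL$,
\[
\bM-\bL=\bP_{\bX}\bE+\bP_{\bX}^\perp\bE\bQ_{\bX}-\bP_{\bX}^\perp(\bL-\bX)\bL^+(\bL-\bX)\bQ_{\bX}^\perp .
\]
The first two terms have orthogonal ranges, so $\|\bM-\bL\|_2\le\sqrt2\,\epsilon+d^2$. Next, $\bM=\bX+\bP_{\bX}\bF+\bP_{\bX}^\perp\bF\bQ_{\bX}$, and therefore
\[
(\bI+\bP_{\bX}^\perp\bF\bX^+)(\bX+\bP_{\bX}\bF)=\bM+\bP_{\bX}^\perp\bF\bX^+\bF .
\]
The left side has rank at most $r$, since its second factor equals $\bP_{\bX}(\bX+\bF)$. Best approximation and Weyl's inequality give $\|\bY-\bM\|_2\le\|\bF\|_2^2/\sigma_r(\bX)\le(d+\epsilon)^2/(1-d)$.
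\end{proof}

The following lemma takes the place of the series expansions. It puts no restriction on $\rho_{\bX}$.

\begin{lemma}\label{lem:entry}
Suppose that $\bY$ has rank $r$, and let $g=(\rho+\rho_{\bX})(d+2\epsilon)$. Then
\[
\rho_{\bY}\le\rho+\frac{g}{\sigma_r(\bY)},\qquad
\|\bY-\bL\|_\infty\le\rho^2\|\bY-\bL\|_2+(\rho+\rho_{\bY})\,g .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:tangent} and $\bX\bQ_{\bX}^\perp=\bm0$,
\[
\bM=\bL\bQ_{\bX}+\bN,\qquad\text{where}\quad\bN=\bE\bQ_{\bX}+\bP_{\bX}\bF\bQ_{\bX}^\perp .
\]
From \eqref{eq:products} and \eqref{eq:rc} we get $\|\bN\|_2\le d+2\epsilon$ and $\|\bN\|_{2,\infty}\le\rho_{\bX}(d+2\epsilon)$. Since $\bY=\bM\bQ_{\bY}$ and $\bP^\perp\bL=\bm0$, we have $\bP^\perp\bY=(\bN-\bP\bN)\bQ_{\bY}$. Hence
\begin{equation}\label{eq:key}
\|\bP^\perp\bY\|_{2,\infty}\le\|\bN\|_{2,\infty}+\rho\|\bN\|_2\le g .
\end{equation}
The hypotheses are unchanged when $\bL,\bX,\bE,\bY$ are replaced by their adjoints, so also $\|\bQ^\perp\bY^*\|_{2,\infty}\le g$. Now apply \eqref{eq:products} term by term to the identities
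\begin{align*}
\bP_{\bY}&=\bP\bP_{\bY}+(\bP^\perp\bY)\bY^+,\\
\bY-\bL&=\bP(\bY-\bL)\bQ+(\bP^\perp\bY)\bQ+\bP_{\bY}(\bY\bQ^\perp).
\end{align*}
The first gives $\|\bP_{\bY}\|_{2,\infty}\le\rho+g/\sigma_r(\bY)$, and the same bound for $\bQ_{\bY}$ follows by taking adjoints. In the second, the entries of the three terms are bounded by $\rho^2\|\bY-\bL\|_2$, $g\rho$ and $\rho_{\bY}g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $\bL_k$ has rank $r$, that $\rho_{\bL_k}\le\lambda\rho$, and that \eqref{eq:bounds} holds at step $k$. Put $t=\tau\gamma^k$. Then $t\le\gamma^k/200$ and $\lambda t\le\gamma^k/100$.

By Weyl's inequality, $|\sigma_1(\bL_k)/\kappa-1|\le2\tau$. As $\beta=\rho^2/(2\kappa)$, this gives
\[
\|\bx-\bx_k\|_\infty\le\frac{1-2\tau}{2}\rho^2\gamma^k\le\zeta_{k+1}\le\frac{1+2\tau}{2}\rho^2\gamma^k .
\]
Lemma~\ref{lem:threshold} yields $\cH(\bz-\bs_{k+1})=\bL+\bE$ with $\|\bE\|_{\rc}\le\alpha n\rho^2\gamma^k\le t/4$. We may thus take $\bX=\bL_k$, $\bY=\bL_{k+1}$, $d=2t$ and $\epsilon=t/4$ in the two lemmas above.

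Lemma~\ref{lem:spectral} and $\gamma\ge1/4$ give
\[
\|\bL_{k+1}-\bL\|_2\le\frac{\sqrt2}{4}t+10t^2\le\frac t2\le2\tau\gamma^{k+1}.
\]
In particular, $\bL_{k+1}$ has rank $r$ and $\sigma_r(\bL_{k+1})\ge1/2$. In Lemma~\ref{lem:entry} we have
\[
g\le(1+\lambda)\rho\cdot\frac{5t}{2}\le\frac{15}{4}\lambda t\rho\le\frac{3}{80}\rho\gamma^k .
\]
Therefore $\rho_{\bL_{k+1}}\le\rho+2g\le2\rho$. Since $\cH^\dagger$ takes averages,
\[
\|\bx-\bx_{k+1}\|_\infty\le\|\bL-\bL_{k+1}\|_\infty\le\frac t2\rho^2+3\rho g
\le0.115\,\rho^2\gamma^k\le\frac{1-2\tau}{2}\rho^2\gamma^{k+1},
\]
where the last step uses $\frac{1-2\tau}{2}\gamma\ge\frac{0.99}{8}>0.12$. Because $2\rho\le\lambda\rho$, the induction continues.
\end{proof}

\subsection{Initialization}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
By \eqref{eq:products} and the choice of $\beta_{init}$,
\[
\|\bx\|_\infty=\|\bP\bL\bQ\|_\infty\le\rho^2\kappa\le\zeta_0\le3\rho^2\kappa .
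\]
Lemma~\ref{lem:threshold} with $\bx'=\bm0$ shows that $\bW=\cH(\bz-\bs_0)$ equals $\bL+\bE$, with $\|\bE\|_{\rc}\le4\alpha n\rho^2\kappa=\tau$. By best approximation,
\[
\|\bL_0-\bL\|_2\le\|\bL_0-\bW\|_2+\|\bE\|_2\le2\|\bE\|_2\le2\tau .
\]
So $\bL_0$ has rank $r$ and $\sigma_r(\bL_0)\ge1/2$.

Since $\bL_0=\bP_{\bL_0}\bW=\bW\bQ_{\bL_0}$, formula \eqref{eq:tangent} gives $\cP_{\bL_0}(\bW)=\bL_0$. That is,
\[
\bL_0=\cD_r\cP_{\bL_0}(\bL+\bE).
\]
Lemma~\ref{lem:entry} therefore applies with $\bX=\bY=\bL_0$, $d=2\tau$ and $\epsilon=\tau$, so that $g=4\tau(\rho+\rho_{\bL_0})$. Its first bound gives
\[
\rho_{\bL_0}\le\rho+8\tau(\rho+\rho_{\bL_0})\le\rho+\tfrac13(\rho+\rho_{\bL_0}),
\]
whence $\rho_{\bL_0}\le2\rho$. Its second bound then gives
\[
\|\bx-\bx_0\|_\infty\le\|\bL-\bL_0\|_\infty\le2\tau\rho^2+4\tau(3\rho)^2=38\tau\rho^2\le\frac{1-2\tau}{2}\rho^2 .\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

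The entrywise analysis of ASAP reduces to the row estimate \eqref{eq:key}, applied once to a general iterate and once to a fixed point. This proves the two theorems of \cite{asap} and raises the guaranteed corruption ratio to the order $1/(\mu c_sr\kappa)$. A factor $\kappa$ still separates this from the guarantee for SAP \cite{sap}, which increases the rank in stages. We do not know whether an accelerated method with such stages can remove it.

\end{document}
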